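# The affine Pólya–Szegő deficit is comparable to the Euclidean deficit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langharst, Roysdon and Zhao proved that symmetric rearrangement does not increase the $m$th-order affine energy. We show that the loss of energy is comparable to the Euclidean Pólya–Szegő deficit of the function in its best affine position, up to a truncation whose necessity we characterize. This holds for all $1\le p<\infty$ and needs no regularity assumption. Euclidean stability theorems therefore pass to the affine setting with no loss of exponent. We obtain the optimal exponent $2$ in the affine Pólya–Szegő, Petty projection, $BV$-Sobolev, Faber–Krahn and isocapacitary inequalities. The $BV$ case confirms a conjecture of Nguyen.

## 1. Introduction

Throughout, $n\ge2$, $m\ge1$, $1\le p<\infty$, and $Q\subset\mathbb R^m$ is a convex body containing the origin, with support function $h_Q$. The unit ball of $\mathbb R^n$ is $B$, its volume is $\omega_n$, and $\sigma$ is the uniform probability measure on $S^{n-1}$.

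For $p\ge n$ let $\mathcal W^p=W^{1,p}(\mathbb R^n)$ and $p^*=\infty$. For $p<n$ let $p^*=np/(n-p)$, and let $\mathcal W^p$ be the larger space of $f\in L^{p^*}$ with $\nabla f\in L^p$. When $p=1$ we allow $\nabla f$ to be a finite measure. We write $f^\star$ for the symmetric decreasing rearrangement of $|f|$.

Identify $\mathbb R^{nm}$ with the $n\times m$ matrices. The $m$th-order affine energy of [HLPRY] is
$$
\mathcal E_p(Q,f)=d_{n,p}(Q)\left(\int_{S^{nm-1}}\Big(\int_{\mathbb R^n}h_Q(\theta^T\nabla f)^p\,dz\Big)^{-nm/p}d\theta\right)^{-1/(nm)},
$$
where the constant is chosen so that $\mathcal E_p(Q,f^\star)=\|\nabla f^\star\|_p$. The *classical case* is $m=1$, $Q=[-\frac12,\frac12]$. We also put
$$
\mathcal J_p(f)=\min_{A\in SL(n)}\|\nabla(f\circ A)\|_p .
$$

### Previous results

The main theorem of Langharst, Roysdon and Zhao [LRZ] is
$$
\mathcal E_p(Q,f)\ge\|\nabla f^\star\|_p. \tag{1.1}
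$$
They also treat equality when $p>1$ and $f^\star$ satisfies the Brothers–Ziemer condition [BZ]. For $m=1$ these results go back to [LYZ2, CLYZ, HSX, W, N]. The quantitative results known to us all concern the classical case.

* Böröczky [B] proved stability of the Petty projection inequality in the Banach–Mazur distance, with an exponent that is a large multiple of $n$. Wang [W] deduced a quantitative form of (1.1).
* Nguyen [N] proved stability of the affine Sobolev inequality in $BV$ with the distance raised to the power $1680n$. He conjectured that the power should be $2$.
* Marín Sola [MS] proved stability of the affine Faber–Krahn and isocapacitary inequalities with exponent $1680(n+p)$ for $p\ne2$. For $p=2$, where $\mathcal E_2=\mathcal J_2$ in the classical case, he obtained the exponent $2$.
* Fan, Li and Zhang [FLZ] proved stability of the affine Sobolev inequality with the sharp exponent for $1<p<n$. Frank, Li and Yang [FLY] did so independently for $2\le p<n$.

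### New results

**Theorem 1.** *There is $c=c(n,m,p)\in(0,1]$ such that for every $Q$ and every nonzero $f\in\mathcal W^p$, writing $I=\|\nabla f^\star\|_p^p$,*
$$
c\,\min\{\mathcal J_p(f)^p-I,\ I\}\ \le\ \mathcal E_p(Q,f)^p-I\ \le\ \mathcal J_p(f)^p-I. \tag{1.2}
$$

The upper bound is known [LRZ, Theorem 1.2]. It shows that the new lower bound has the right order for every function of small deficit. The next result concerns the two restrictions in (1.2): the truncation by $I$ and the dependence on $m$.

**Theorem 2.** (a) *The untruncated inequality $\mathcal E_p(Q,f)^p-I\ge c\,(\mathcal J_p(f)^p-I)$ holds for all $f$, with some $c=c(n,p,Q)>0$, if and only if $p=1$ or $0\in\operatorname{int}Q$.*

(b) *The constant in Theorem 1 cannot be chosen independently of $m$.*

To state the consequences, let $0<|\Omega|<\infty$ and let $\Theta$ be an ellipsoid. Define $\alpha_\Theta(\Omega)$ as the infimum of $|\Omega\triangle\Theta'|/|\Omega|$ over homothetic copies $\Theta'$ of $\Theta$ with $|\Theta'|=|\Omega|$. Put $\alpha=\inf_\Theta\alpha_\Theta$. For $0<t<\|f\|_\infty$ set
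$$
\mu(t)=|\{|f|>t\}|,\qquad P(t)=n\omega_n^{1/n}\mu(t)^{1-1/n},\qquad \varpi_f(t)=P(t)^p|\mu'(t)|^{1-p},
$$
with $\varpi_f=P$ if $p=1$. Then $\int\varpi_f\,dt=\|\nabla f^\star\|_p^p$; see [BZ, CF].

**Corollary 3.** *The following hold for all $Q$ and all nonzero $f\in\mathcal W^p$. The constants depend only on $n,m,p$, and also on $q$ in (d).*

(a) *There is an ellipsoid $\Theta$, depending on $f$ but not on $t$, such that*
$$
\mathcal E_p(Q,f)^p\ge\|\nabla f^\star\|_p^p+c\int_0^{\|f\|_\infty}\alpha_\Theta(\{|f|>t\})^2\,\varpi_f(t)\,dt.
$$
*In particular, sets of finite perimeter satisfy the quantitative Petty projection inequality*
$$
\mathcal E_1(Q,1_\Omega)\ge n\omega_n^{1/n}|\Omega|^{1-1/n}\big(1+c\,\alpha(\Omega)^2\big).
$$

(b) *Let $p=1$ and $n'=n/(n-1)$. Let $d(f)$ be the infimum of $\|f-g\|_{n'}^{n'}/\|f\|_{n'}^{n'}$ over multiples $g$ of indicators of ellipsoids with $\|g\|_{n'}=\|f\|_{n'}$. Then*
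$$
\mathcal E_1(Q,f)\ge n\omega_n^{1/n}\|f\|_{n'}\big(1+c\,d(f)^2\big).
$$

(c) *Let $1<p<n$, let $a_{n,p}$ be the sharp Sobolev constant, and let $U$ range over the Euclidean Sobolev extremals. Then*
$$
\frac{\mathcal E_p(Q,f)^p}{a_{n,p}^p\|f\|_{p^*}^p}\ge1+c\inf_{A\in SL(n),\,U}\left(\frac{\|\nabla(f\circ A-U)\|_p}{\|\nabla(f\circ A)\|_p}\right)^{\max\{2,p\}}.
$$

(d) *Let $p>1$, $1\le q<p^*$, let $\Omega$ be bounded and open, and let $\Omega^\star$ be the centered ball of the same volume. Put $\Lambda_{p,q}(\Omega)=\inf\{\|\nabla g\|_p^p:g\in W_0^{1,p}(\Omega),\ \|g\|_q=1\}$. If $f\in W_0^{1,p}(\Omega)$ and $\|f\|_q=1$, then*
$$
\mathcal E_p(Q,f)^p\ge\big(1+c\,\alpha(\Omega)^2\big)\Lambda_{p,q}(\Omega^\star).
$$

(e) *Let $1<p<n$ and let $\Omega$ be compact with $|\Omega|>0$. If $f\in C_c^\infty$ and $f\ge1$ on $\Omega$, then*
$$
\mathcal E_p(Q,f)^p\ge\big(1+c\,\alpha(\Omega)^2\big)\operatorname{cap}_p(\Omega^\star).
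$$

*The exponent $2$ in (a), (b), (d) and (e) is optimal.*

In the classical case, (b) is Nguyen's conjecture, (d) and (e) replace $1680(n+p)$ by $2$, and (c) is the known theorem of [FLZ, FLY]. Corollary 11 below gives the optimal Banach–Mazur exponent $(n+1)/2$ in the Petty projection inequality for $n\ge4$.

Theorem 1 also settles equality in (1.1) for all $p\ge1$, with no regularity assumption. Equality holds if and only if $\|\nabla(f\circ A)\|_p=\|\nabla f^\star\|_p$ for some $A\in SL(n)$. For $p=1$ and $f\ge0$, by (a) and the coarea formula, this means that almost all nontrivial level sets are mutually homothetic ellipsoids.

### Method

We move parallel chords of a polytope, as in the symmetrization proofs of [LYZ1, CG, HLPRY]. A remainder term in Prékopa's theorem bounds the second variation of the affine functional from below by a Euclidean second variation, modulo one shear. It follows that the midpoints of parallel chords are nearly coplanar in every direction. We then prove a version of the Bertrand–Brunn characterization of ellipsoids that loses no power of the deficit. A quantitative form of that characterization is also used in [B]. We do not compute the constants.

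## 2. Reduction to polytopes

Unless stated otherwise, $c,C>0$ depend only on $n,m,p$. For matrices, $|x|$ is the Hilbert–Schmidt norm and $\|x\|$ the operator norm. Put $\Phi=h_Q^p$.

Let $\mathcal M$ be the set of finite measures on $S^{n-1}$ that are not concentrated on a closed hemisphere. For $\nu\in\mathcal M$, with total mass $|\nu|$, define
$$
F_\nu(x)=\int\Phi(x^Tv)\,d\nu(v)=\int h_{xQ}^p\,d\nu,\qquad Z(\nu)=\int_{\mathbb R^{nm}}e^{-F_\nu(x)}dx,
$$
$$
E(\nu)=\Big(\frac{Z(\sigma)}{Z(\nu)}\Big)^{p/(nm)},\qquad J(\nu)=\min_{A\in SL(n)}\int|Av|^p\,d\nu(v).
$$
Both $E$ and $J$ are homogeneous of degree one in $\nu$.

Replacing $Q$ by a $GL(m)$ image does not change $E$. By John's theorem, and since $0\in Q$, we may therefore assume that
$$
Q\text{ contains a ball of radius }1\text{ and lies in the centered ball of radius }2m. \tag{2.1}
$$
Then $xQ$ contains the origin and a point of norm at least $\|x\|$. With $\kappa(\nu)=\min_{|u|=1}\int(u\cdot v)_+^p\,d\nu>0$, we have
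$$
c\,\kappa(\nu)|x|^p\le F_\nu(x)\le C|\nu||x|^p,\qquad \int|Av|^p\,d\nu\ge\kappa(\nu)\|A\|^p. \tag{2.2}
$$
So $Z$ is finite and the minimum defining $J$ is attained. Weak convergence in $\mathcal M$ gives uniform convergence of the two integrals in (2.2) on $\{|x|=1\}$ and $\{\|A\|=1\}$. Hence $E$ and $J$ are weakly continuous.

For $A\in SL(n)$ and $U\in O(n)$ we have $Z(\nu)=\int e^{-F_\nu(A^TUx)}dx$. The average of $F_\nu(A^TUx)$ over $U$ is $F_\sigma(x)\int|Av|^p\,d\nu$. Jensen's inequality therefore gives
$$
E(\nu)\le J(\nu). \tag{2.3}
$$

For nonzero $f\in\mathcal W^p$, define $\nu_f$ by $\int\phi\,d\nu_f=\int\phi(-\nabla f)$ for all continuous, positively $p$-homogeneous $\phi$. Then $\nu_f\in\mathcal M$. Otherwise $f$ would be monotone on almost all lines in some direction, and hence zero. Polar coordinates give
$$
\mathcal E_p(Q,f)^p=E(\nu_f),\qquad \mathcal J_p(f)^p=J(\nu_f).
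$$
Both are unchanged when $f$ is composed with an element of $SL(n)$.

Let $\mathcal K$ be the class of convex bodies of volume $\omega_n$ with the origin in their interior. For $K\in\mathcal K$, with surface area measure $S_K$, put
$$
\nu_K=\frac{h_K^{1-p}S_K}{n\omega_n},\qquad\text{so that}\quad \nu_B=\sigma,\quad\int h_K^p\,d\nu_K=1.
$$
Write $Z(K),E(K),J(K)$ for the values at $\nu_K$. They are continuous in $K$. They are $SL(n)$-invariant, because $\nu_f=\omega_n\nu_K$ for $f=(1-\|\cdot\|_K)_+$. For $p=1$ they are also translation invariant.

The $m$th-order Petty projection inequality of [HLPRY] says that $E(K)\ge1$. We prove the following in Sections 3–5.

**Theorem 4.** *There is $c=c(n,m,p)\in(0,1]$ such that $E(K)-1\ge c\min\{J(K)-1,1\}$ for all $K\in\mathcal K$.*

**Proof of Theorem 1 from Theorem 4.** The upper bound is (2.3). The lower bound is equivalent to
$$
E(\nu_f)\ge\min\{(1-c)I+cJ(\nu_f),\ (1+c)I\}, \tag{2.4}
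$$
whose right side is nondecreasing in $I$. We use the optimal norm idea of [LYZ3].

Suppose first that $f$ is piecewise affine with compact support. Then $\nu_f$ is discrete, and it has barycenter zero if $p=1$. For $p>1$, every discrete measure in $\mathcal M$ equals $|K|^{-1}h_K^{1-p}S_K$ for a polytope $K$ with the origin in its interior [HLYZ, Theorem 1.1]. For $p=1$ we use Minkowski's existence theorem instead. After rescaling, $\nu_f=\lambda\nu_K$ with $K\in\mathcal K$ and $\lambda=\int h_K(-\nabla f)^p$.

Theorem 4 gives (2.4) with $\lambda$ in place of $I$, so it suffices to show $\lambda\ge I$. Apply the Wulff inequality to $\{f>t\}$ with the body $K$, and to $\{f<-t\}$ with $-K$. Since $r\mapsto r^{1-1/n}$ is subadditive, for almost every $t>0$,
$$
P_K(t):=\int_{\{|f|=t\}}h_K\Big(-\frac{\nabla f}{|\nabla f|}\Big)\,d\mathcal H^{n-1}\ge P(t).
$$
The coarea formula, Hölder's inequality and the bound $\int_{\{|f|=t\}}|\nabla f|^{-1}\le|\mu'(t)|$ give
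$$
\int h_K(-\nabla f)^p\ge\int\Big(\frac{P_K(t)}{P(t)}\Big)^p\varpi_f(t)\,dt. \tag{2.5}
$$
Hence $\lambda\ge I$.

For general $f$, take compactly supported piecewise affine $f_j\to f$ in $\mathcal W^p$. When $p=1$, this means convergence in $L^{n/(n-1)}$ together with convergence of the total variations. Then $\nu_{f_j}\to\nu_f$ weakly; for $p=1$ this is Reshetnyak's continuity theorem. Rearrangement is a contraction in each Lebesgue space, so $I\le\liminf\|\nabla f_j^\star\|_p^p$. Thus (2.4) passes to the limit. ∎

## 3. Two Hessian estimates

We write $D^2F[\xi]$ for the Hessian quadratic form of $F$ evaluated at $\xi$.

The first lemma is Prékopa's theorem with a remainder. Identity (3.1) is the formula of Ball, Barthe and Naor [BBN], derived by the $L^2$ method as in [CFM]. The point of the lemma is that the vector field in (3.1) can be replaced by a constant using only a bound on first derivatives.

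**Lemma 5.** *Let $U\subset\mathbb R^m$ be an open ball and let $\chi\in C_c^\infty(U)$, $0\le\chi\le1$. Let $F(t,a)$ be smooth and convex on $(-1,1)\times\mathbb R^m$. Assume, locally uniformly in $t$, that $F$ grows at least linearly in $|a|$ and that its derivatives of order at most two grow at most polynomially. Put $\psi(t)=-\log\int e^{-F(t,a)}da$. If, at a given $t$, we have $F-\psi\le M$ and $|\nabla_aF|\le M$ on $U$, then*
$$
\psi''(t)\ge c(U,\chi,M)\inf_{b\in\mathbb R^m}\int\chi(a)\,D^2F(t,a)[(1,b)]\,da.
$$

**Proof.** Constants in this proof depend on $U,\chi,M$. Let $d\pi=e^{\psi-F}da$, $\mathcal L=\Delta_a-\nabla_aF\cdot\nabla_a$ and $g=\partial_tF-\int\partial_tF\,d\pi$. Then $\psi''=\int(\partial_t^2F-g^2)\,d\pi$.

For $\phi\in C_c^\infty(\mathbb R^m)$ and $\xi=\nabla\phi$, integration by parts gives
$$
-\int g\,\mathcal L\phi\,d\pi=\int\nabla_a\partial_tF\cdot\xi\,d\pi,\qquad
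\int(\mathcal L\phi)^2d\pi=\int\big(|D\xi|^2+D_a^2F[\xi]\big)d\pi.
$$
Therefore
$$
\psi''+\|g-\mathcal L\phi\|_{L^2(\pi)}^2=\int\big(|D\xi|^2+D^2F[(1,\xi)]\big)\,d\pi. \tag{3.1}
$$

Let $b$ be the Lebesgue mean of $\xi$ on $U$. Since $D^2F\ge0$,
$$
D^2F[(1,b)]\le2D^2F[(1,\xi)]+2|\xi-b|^2\Delta_aF.
$$
Integration by parts and the Poincaré inequality on $U$ give
$$
\int\chi|\xi-b|^2\Delta_aF\,da=-\int\nabla_aF\cdot\nabla\big(\chi|\xi-b|^2\big)\,da\le C\int_U|D\xi|^2da.
$$
The density of $\pi$ is at least $e^{-M}$ on $U$. So $\int\chi\,D^2F[(1,b)]\,da$ is at most $C$ times the right side of (3.1).

It remains to see that $\|g-\mathcal L\phi\|_{L^2(\pi)}$ can be made arbitrarily small. Suppose $h\in L^2(\pi)$ is orthogonal to every $\mathcal L\phi$. By elliptic regularity $h$ is smooth and $\mathcal Lh=0$. Hence $\int|\nabla(\eta h)|^2d\pi=\int h^2|\nabla\eta|^2d\pi$ for every cutoff $\eta$. Letting $\eta\to1$ with $\|\nabla\eta\|_\infty\to0$ shows that $h$ is constant. Since $g$ has mean zero, it lies in the closure of the functions $\mathcal L\phi$. ∎

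The function $(\zeta,s)\mapsto s^{1-p}\Phi(\zeta)=s\Phi(\zeta/s)$ is convex on $\mathbb R^m\times(0,\infty)$. So for $0\le\varphi\in C_c^\infty(\mathbb R^m)$ the function
$$
G_\varphi(\zeta,s)=s^{1-p}\int\varphi(a)\,\Phi(\zeta+a)\,da
$$
is smooth and convex. It is linear in $\varphi$, so its Hessian is monotone in $\varphi$.

**Lemma 6.** *If $\varphi\ge1$ on the ball of radius $2$ about $-\zeta$, then for all $w\in\mathbb R^m$ and $\tau\in\mathbb R$,*
$$
D^2G_\varphi(\zeta,s)[(w,\tau)]\ge c\,s^{1-p}|w|^2.
$$

**Proof.** We may assume $\zeta=0$ and $|w|=1$. By (2.1), $h_Q(w)+h_Q(-w)\ge2$. Changing the sign of $(w,\tau)$ if necessary, assume $h_Q(w)\ge1$. Put $\lambda=\tau/s$ if $p>1$, and $\lambda=0$ if $p=1$.

Fix an even $\theta\in C_c^\infty(-1,1)$ with $0\le\theta\le1$ and $\theta=1$ on $[-\frac12,\frac12]$. Write $a=a'+rw$ with $a'\perp w$. By monotonicity we may replace $\varphi$ by $\theta(r)\theta(|a'|/\eta)$ for any $0<\eta\le1$. The Hessian then equals $s^{1-p}\int\theta(|a'|/\eta)\,T(a')\,da'$, where
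$$
T(a')=\int\Phi(a'+rw)\big(\theta''+2(p-1)\lambda\theta'+p(p-1)\lambda^2\theta\big)\,dr.
$$
If $m=1$ there is no integration in $a'$.

For $p=1$ we have $T(0)=h_Q(w)+h_Q(-w)\ge2$. For $p>1$, integration by parts gives
$$
T(0)=p(p-1)\int\theta(r)\frac{\Phi(rw)}{r^2}(1-\lambda r)^2dr\ge p(p-1)\int_0^{1/2}r^{p-2}(1-\lambda r)^2dr.
$$
In both cases $T(0)\ge c(1+\lambda^2)$. By (2.1), $|T(a')-T(0)|\le C|a'|(1+\lambda^2)$ for $|a'|\le1$. Choosing $\eta=\eta(n,m,p)$ small finishes the proof. ∎

## 4. Moving chords

By continuity it suffices to prove Theorem 4 for polytopes. Let $K\in\mathcal K$ be a polytope and let $e\in S^{n-1}$. Use coordinates $z=(y,r)\in e^\perp\times\mathbb R$, and let $D$ be the projection of $K$ onto $e^\perp$. Write
$$
K=\{(y,r):y\in D,\ -u_{-1}(y)\le r\le u_1(y)\},
$$
with $u_{\pm1}$ concave and piecewise affine. For $|t|\le1$ put
$$
u_t=\tfrac{1+t}2u_1+\tfrac{1-t}2u_{-1},\qquad K_t=\{-u_{-t}\le r\le u_t\},\qquad s_t=u_t-y\cdot\nabla u_t>0.
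$$
The $K_t$ form a continuous path of polytopes in $\mathcal K$. We have $K_1=K$, and $K_0$ is the Steiner symmetral. Set
$$
\beta=\partial_tu_t=\tfrac12(u_1-u_{-1}),\qquad \gamma=\partial_ts_t=\beta-y\cdot\nabla\beta.
$$
Thus $\beta(y)$ is the height of the midpoint of the chord of $K$ over $y$.

Split $x=(X,a)$ so that $x^T(y,r)=X^Ty+ra$, and write $F_t=F_{\nu_{K_t}}$. On the upper boundary of $K_t$, with $W=\sqrt{1+|\nabla u_t|^2}$, the outer normal is $(-\nabla u_t,1)/W$, the support number is $s_t/W$, and the area element is $W\,dy$. Treating the lower boundary likewise, we obtain
$$
n\omega_nF_t(X,a)=\int_Ds_t^{1-p}\Phi(a-X^T\nabla u_t)\,dy+\int_Ds_{-t}^{1-p}\Phi(-a-X^T\nabla u_{-t})\,dy+V(X). \tag{4.1}
$$
Here $V$ comes from the facets parallel to $e$, and is independent of $t$ and $a$. Both integrals are finite sums, and both are jointly convex in $(t,a)$. Moreover $F_{-t}(X,-a)=F_t(X,a)$.

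By Prékopa's theorem,
$$
\psi_X(t)=-\log\int e^{-F_t(X,a)}da
$$
is convex, and it is even. Since $Z(K_t)=\int e^{-\psi_X(t)}dX$, we get $E(K_t)\le E(K)$. A suitable sequence of iterated Steiner symmetrals converges to $B$ [S, §10.3]. Hence $E\ge1$ on $\mathcal K$, and (2.3) gives $J\ge1=J(B)$.

### Reduction to $J\le2$

It suffices to prove
$$
J(K)-1\le C\,(E(K)-1)\quad\text{for polytopes }K\in\mathcal K\text{ with }J(K)\le2. \tag{4.2}
$$
Indeed, suppose $J(K)>2$. Finitely many of the paths above join $K$ to a polytope with $J<2$. Some polytope $K'$ on the way has $J(K')=2$, and then $E(K)\ge E(K')\ge1+1/C$. A continuity argument of this kind is used in [DEFFL].

### Normalization

From now on $J(K)\le2$ and $\delta=E(K)-1$. Let $z_0$ be the centroid of $K$. If $p=1$, translate so that $z_0=0$. For all $p$, apply an element of $SL(n)$ so that the covariance matrix of $K$ is scalar. By [KLS, Theorem 4.1], $K-z_0$ lies between two centered balls whose radii have ratio $n$. Since $|K|=\omega_n$,
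$$
z_0+\tfrac1nB\subset K\subset z_0+nB. \tag{4.3}
$$
As $0\in K$, the body $K$ and its reflection in $e^\perp$ lie in $2nB$. So does every $K_t$.

Each hyperplane projection of $K_t$ therefore has area at least $\omega_n/(4n)$. Jensen's inequality for the probability measure $h_{K_t}S_{K_t}/(n\omega_n)$ gives, for $|u|=1$,
$$
\int(u\cdot v)_+^p\,d\nu_{K_t}\ge\Big(\frac1{n\omega_n}\int(u\cdot v)_+\,dS_{K_t}\Big)^p\ge(4n^2)^{-p}.
$$
By (2.2), a matrix $A$ attaining $J(K)\le2$ has $\|A\|\le C$. Since $\det A=1$, also $\|A^{-1}\|\le C$, and so $|\nu_K|\le C$. Now (2.2), with convexity in $t$ for the upper bound, gives
$$
c|x|^p\le F_t(x)\le C|x|^p\qquad(|t|\le1). \tag{4.4}
$$

Write $z_0=(y_0,r_0)$. Let $D_0\subset D$ be the ball of radius $1/(2n)$ about $y_0$, and let $b_0$ be the mean of $\nabla\beta$ on $D_0$. Put
$$
d(y)=\operatorname{dist}(y,\partial D),\qquad L=1+|\nabla u_1|+|\nabla u_{-1}|.
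$$
The concave function $u_t$ has oscillation at most $2n$, and $K_t\subset2nB$. Hence
$$
d\,|\nabla u_t|\le2n,\qquad s_t\le2n\sqrt{1+|\nabla u_t|^2}. \tag{4.5}
$$
In particular, $|\nabla u_t|\le4n^2$ and $s_t\le C$ on $D_0$.

**Proposition 7.** *For every direction $e$,*
$$
\mathcal R:=\int_D\frac{|\nabla\beta-b_0|^2}{L^3}\,dy+(p-1)\int_{D_0}\gamma^2\,dy\le C\delta.
$$

**Proof.** *Step 1: applying Lemma 5.* Let $U\subset\mathbb R^m$ be the centered open ball of radius $4n^2+4$. Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $\{|a|\le4n^2+3\}$. Let $\eta_\varepsilon$ be an even nonnegative mollifier supported in $\{|a|\le\varepsilon\}$, where $\varepsilon\le1$. For $|X|\le1$ define
$$
F^\varepsilon(t,\cdot)=F_t(X,\cdot)*\eta_\varepsilon,\qquad\psi_X^\varepsilon(t)=-\log\int e^{-F^\varepsilon(t,a)}da.
$$
By (4.1), $F^\varepsilon$ is smooth and convex, its derivatives grow polynomially, and $\psi^\varepsilon_X$ is even. By (4.4) and convexity in $a$, Lemma 5 applies with $M=C$, uniformly in $\varepsilon,t,X$.

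Put $\varphi=\chi*\eta_\varepsilon$ and $G=G_\varphi$. Note that $\varphi=1$ on $\{|a|\le4n^2+2\}$. Fix $t$. The contribution of the first integral in (4.1) to $n\omega_n\int\chi\,D^2F^\varepsilon[(1,b)]\,da$ is
$$
H_X(b)=\int_DD^2G(-X^T\nabla u_t,s_t)\big[(b-X^T\nabla\beta,\ \gamma)\big]\,dy.
$$
The contribution of the second is nonnegative. Hence $(\psi_X^\varepsilon)''(t)\ge c\inf_bH_X(b)$.

*Step 2: one shear works for all $X$.* Lemma 6 applies at almost every $y\in D_0$. With Jensen's inequality it gives
$$
H_X(b)\ge c\int_{D_0}|b-X^T\nabla\beta|^2dy\ge c\,|b-X^Tb_0|^2.
$$
On the other hand, by (4.4), every $w\in\mathbb R^m$ satisfies
$$
\int_DD^2G(-X^T\nabla u_t,s_t)[(w,0)]\,dy\le n\omega_n\int\chi\,\partial_w^2F^\varepsilon\,da=n\omega_n\int F^\varepsilon\,\partial_w^2\chi\,da\le C|w|^2.
$$
Thus $H_X(X^Tb_0)\le2H_X(b)+C|b-X^Tb_0|^2\le CH_X(b)$ for all $b$. Therefore
$$
(\psi_X^\varepsilon)''(t)\ge c\,H_X(X^Tb_0). \tag{4.6}
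$$

*Step 3: averaging over $X$.* For $\xi\in e^\perp$ and $s>0$, let $\Psi(\xi,s)=\int_{|X|\le1}G(-X^T\xi,s)\,dX$. By the chain rule,
$$
\int_{|X|\le1}H_X(X^Tb_0)\,dX=\int_DD^2\Psi(\nabla u_t,s_t)\big[(\nabla\beta-b_0,\ \gamma)\big]\,dy. \tag{4.7}
$$
The function $\Psi$ is the integral over $x=(X,a)$ of the convex functions $s^{1-p}\Phi(x^T(-\xi,1))$, against the weight $1_{\{|X|\le1\}}\varphi(a)$. This weight is at least $1_{\{|x|\le1\}}$. By rotation invariance, the smaller weight produces $\kappa_0\Psi_0$, where
$$
\Psi_0(\xi,s)=s^{1-p}W^p,\qquad W=\sqrt{1+|\xi|^2},\qquad\kappa_0=\int_{|x|\le1}F_\sigma\,dx\ge c.
$$
So $\Psi-\kappa_0\Psi_0$ is convex, and $D^2\Psi\ge c\,D^2\Psi_0$.

Let dots denote derivatives of $W$ in a direction $w\in e^\perp$. Then $|\dot W|\le|w|$, $\ddot W\ge|w|^2/W^3$, and
$$
D^2\Psi_0[(w,\tau)]=p\Big(\frac Ws\Big)^{p-1}\left(\ddot W+(p-1)\,W\Big(\frac{\dot W}W-\frac\tau s\Big)^2\right).
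$$
At $(\xi,s)=(\nabla u_t,s_t)$ we have $W/s\ge1/(2n)$ and $1\le W\le L$. So this form is at least $c|w|^2L^{-3}$ on $D$. On $D_0$ both $W$ and $s$ are bounded, and
$$
\tau^2\le C\Big(\frac{\dot W}W-\frac\tau s\Big)^2+C|w|^2 .
$$
There the form is therefore also at least $c(p-1)\tau^2$. With (4.6) and (4.7), this gives
$$
\int_{|X|\le1}(\psi_X^\varepsilon)''(t)\,dX\ge c\,\mathcal R\qquad(|t|<1).
$$

*Step 4: integrating in $t$.* Multiply by $1-t$, integrate over $(0,1)$, and use $(\psi_X^\varepsilon)'(0)=0$. Then let $\varepsilon\to0$, using (4.4) and dominated convergence. We obtain
$$
\int_{|X|\le1}\big(\psi_X(1)-\psi_X(0)\big)\,dX\ge c\,\mathcal R.
$$
We know that $\psi_X(1)\ge\psi_X(0)$ for all $X$, and that $e^{-\psi_X(1)}\ge c$ for $|X|\le1$. Hence
$$
Z(K_0)-Z(K)\ge\int_{|X|\le1}e^{-\psi_X(1)}\big(\psi_X(1)-\psi_X(0)\big)\,dX\ge c\,\mathcal R.
$$
Finally, $E(K_0)\ge1$ gives $Z(K_0)-Z(K)\le Z(B)\big(1-(1+\delta)^{-nm/p}\big)\le C\delta$. ∎

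## 5. From midpoints to normals

We keep the normalization of Section 4. For $\xi\ne0$, let $R_\xi$ be the orthogonal reflection in $\xi^\perp$. Weighted Poincaré inequalities for the midpoint function, as used in the next lemma, appear in [BCF].

**Lemma 8.** *For every direction $e$,*
$$
|(K-z_0)\triangle R_e(K-z_0)|\le C\sqrt\delta,\qquad\int_{D_0}|\nabla\beta|^2dy\le C\delta. \tag{5.1}
$$
*Moreover $|z_0|\le C\sqrt\delta$.*

**Proof.** Let $g=\beta-b_0\cdot y$. By (4.3) and (4.5), $dL\le C$ and $\int_DL\le C\mathcal H^{n-1}(\partial K)\le C$. Cauchy–Schwarz and Proposition 7 give
$$
\int_Dd\,|\nabla g|\le\Big(\int_D|\nabla g|^2L^{-3}\Big)^{1/2}\Big(\int_Dd^2L^3\Big)^{1/2}\le C\sqrt\delta.
$$

Let $T_\lambda y=y_0+\lambda(y-y_0)$ and $\lambda_0=1/(2n^2)$. Then $T_{\lambda_0}D\subset D_0$, and $d\ge(1-\lambda)/n$ on $T_\lambda D$. Therefore
$$
\int_D|g-g\circ T_{\lambda_0}|\le n\int_{\lambda_0}^1\lambda^{1-n}\int_{T_\lambda D}|\nabla g|\,dy\,d\lambda\le C\int_Dd\,|\nabla g|.
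$$
Together with the $L^1$ Poincaré inequality on $D_0$, this shows that $g$ is within $C\sqrt\delta$ of a constant in $L^1(D)$. So there is an affine function $l$, with gradient $b_0$, such that
$$
\|\beta-r_0-l\|_{L^1(D)}\le C\sqrt\delta.
$$

Let $\omega=u_1+u_{-1}$ be the chord length. Then $\omega\le2n$ on $D$ and $\omega\ge1/n$ on $D_0$. Since $z_0$ is the centroid and the covariance matrix is scalar,
$$
\int_D\omega\,(\beta-r_0)\,l\,dy=\int_K(r-r_0)\,l(y)\,dz=0.
$$
With $\|l\|_\infty$ the supremum over $D$, it follows that
$$
c\|l\|_\infty^2\le\int_D\omega\,l^2=\int_D\omega\,l\,(l-\beta+r_0)\le C\|l\|_\infty\sqrt\delta.
$$
Hence $\|l\|_\infty$, $|b_0|$ and $\|\beta-r_0\|_{L^1(D)}$ are all at most $C\sqrt\delta$.

The symmetric difference in (5.1) is at most $4\|\beta-r_0\|_{L^1(D)}$. The second bound in (5.1) follows from Proposition 7 and the bound on $b_0$.

If $p=1$, then $z_0=0$. If $p>1$, integrate the identity $r_0=(r_0-\beta)+\gamma+y\cdot\nabla\beta$ over $D_0$ and use the bound on $\gamma$ from Proposition 7. This gives $|z_0\cdot e|=|r_0|\le C\sqrt\delta$ for every $e$. ∎

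Let $N$ be the outer unit normal and $dS$ the area measure on $\partial K$. The reflection kernel in the next proof was suggested by Hélein's calibration for the planar isoperimetric inequality [H].

**Lemma 9.** $\displaystyle\int_{\partial K}|(z-z_0)\wedge N(z)|^2\,dS(z)\le C\delta$.

**Proof.** We use only (4.3) and (5.1), which are translation invariant. So assume $z_0=0$. Put $\vartheta=(1-\frac1{4n^4})^{1/2}$, and for $z\in\partial K$ define
$$
k_z(\xi)=\Big(-\xi\cdot\frac z{|z|}-\vartheta|\xi|\Big)_+,\qquad\Sigma_z=\{z'\in\partial K:k_z(z'-z)>0\}.
$$
The function $k_z$ is $1$-homogeneous and $2$-Lipschitz, and $k_z(-z)\ge(1-\vartheta)/n$. Since $\frac1nB\subset K$, we get $\int_Kk_z(z'-z)\,dz'\ge c$. The divergence theorem for the field $k_z(z'-z)(z'-z)$ then gives
$$
\int_{\partial K}k_z(z'-z)\,dS(z')\ge\frac{n+1}{2n}\int_Kk_z(z'-z)\,dz'\ge c. \tag{5.2}
$$

Let $u\perp z$ be a unit vector, and put $Y(z')=k_z(z'-z)\,R_{z'-z}u$. This field is Lipschitz with constant $C$. Since $R_uz=z$, it satisfies $Y(R_uz')=-R_uY(z')$. So $\operatorname{div}Y$ is odd under $R_u$, and (5.1) gives
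$$
\Big|\int_{\partial K}k_z(z'-z)\,u\cdot R_{z'-z}N(z')\,dS(z')\Big|=\Big|\int_K\operatorname{div}Y\Big|\le C|K\triangle R_uK|\le C\sqrt\delta. \tag{5.3}
$$
Choose $u$ along the component of $N(z)$ orthogonal to $z$. By (5.2), (5.3) and Cauchy–Schwarz,
$$
|z\wedge N(z)|^2\le C\delta+C\int_{\Sigma_z}|N(z)-R_{z'-z}N(z')|^2\,dS(z'). \tag{5.4}
$$

Let $z'\in\Sigma_z$ and $e=(z-z')/|z-z'|$. The line through $z$ and $z'$ passes within $n\sqrt{1-\vartheta^2}=1/(2n)$ of the origin. So $z$ and $z'$ are the upper and lower endpoints of the chord in direction $e$ over some $y\in D_0=D_0(e)$. The vectors $N(z)$ and $R_eN(z')$ are the normalizations of $(-\nabla u_1(y),1)$ and $(-\nabla u_{-1}(y),1)$. Writing $\beta_e$ for the midpoint function in direction $e$, we get
$$
|N(z)-R_eN(z')|\le2|\nabla\beta_e(y)|.
$$
Since $|\nabla u_{\pm1}|\le4n^2$ on $D_0$, both $|N(z)\cdot e|$ and $|N(z')\cdot e|$ are at least $c$.

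For fixed $z$, the map $z'\mapsto e$ is injective on $\Sigma_z$, and
$$
dS(z')=\frac{|z-z'|^{n-1}}{|N(z')\cdot e|}\,de\le C\,de.
$$
For fixed $e$, we have $dS(z)\le C\,dy$ on the upper boundary over $D_0(e)$. Integrating (5.4) and using Fubini's theorem and (5.1),
$$
\int_{\partial K}|z\wedge N|^2dS\le C\delta+C\int_{S^{n-1}}\int_{D_0(e)}|\nabla\beta_e|^2\,dy\,de\le C\delta.\qquad∎
$$

**Proof of Theorem 4.** We prove (4.2). Since $J(K)-1\le1$, we may assume that $\delta$ is so small that Lemma 8 gives $|z_0|\le1/(2n)$. Then $\frac1{2n}B\subset K\subset2nB$. By Lemmas 8 and 9, $\int_{\partial K}|z\wedge N|^2dS\le C\delta$.

Let $\rho$ be the radial function of $K$ and $\nabla\rho$ its spherical gradient. At $z=\rho(v)v$,
$$
\frac{|\nabla\rho|}\rho=\frac{|z\wedge N|}{z\cdot N},\qquad\frac{(z\cdot N)\,dS}{n\omega_n}=\rho^n\,d\sigma,\qquad z\cdot N\ge\frac1{2n}.
$$
So $|\nabla\rho|\le C$ and $\int|\nabla\rho|^2d\sigma\le C\delta$. Consequently
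$$
J(K)\le|\nu_K|=\int\rho^{n-p}\Big(1+\frac{|\nabla\rho|^2}{\rho^2}\Big)^{p/2}d\sigma \tag{5.5}
$$
is at most $\int\rho^{n-p}d\sigma+C\delta$. Taylor's formula gives
$$
\rho^{n-p}\le1+\Big(1-\frac pn\Big)(\rho^n-1)+C(\rho^n-1)^2.
$$
Since $\int\rho^nd\sigma=1$, the Poincaré inequality on the sphere yields $\int\rho^{n-p}d\sigma\le1+C\delta$. This proves (4.2), and with it Theorems 4 and 1. ∎

## 6. Sharpness and consequences

**Proof of Theorem 2(a).** Let $\nu=\nu_f$. If $0\in\operatorname{int}Q$, then $F_\nu(x)\ge c_Q\int|x^Tv|^p\,d\nu$. The same holds if $p=1$, because then $\int v\,d\nu=0$, so translating $Q$ does not change $F_\nu$.

By affine invariance and John's theorem we may assume that, for some $\lambda>0$ and all $u$,
$$
\lambda|u|^p\le\int|u\cdot v|^p\,d\nu\le n^{p/2}\lambda|u|^p.
$$
The lower bound gives $E(\nu)\ge c_Q\lambda$. The upper bound, averaged over unit vectors $u$, gives $J(\nu)\le|\nu|\le C\lambda$. So $E\ge c_QJ$; in the classical case this comparison is due to Huang and Li [HL].

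If $J\le2I$, Theorem 1 is already the desired inequality. Otherwise Theorem 1 gives $E\ge(1+c)I$, and so
$$
E-I\ge\frac c{1+c}E\ge c_Q'J\ge c_Q'(J-I).
$$

Conversely, let $p>1$ and $0\in\partial Q$. The untruncated inequality would imply $E\ge cJ$ for some $c>0$. Take $f=(1-\|\cdot\|_K)_+$ with $K=[-1,1]^{n-1}\times[-1,\varepsilon]$. Then $\nu_f$ has mass $T=2^{n-1}\varepsilon^{1-p}/n$ at $e_n$, and masses comparable to $1$ at the other points $\pm e_i$. The arithmetic–geometric mean inequality and Hadamard's inequality give $J\ge cT^{1/n}$.

The integral $Z(\nu_f)$ factors over the rows of $x$, so
$$
Z(\nu_f)\ge c\,T^{-m/p}\int_{\mathbb R^m}e^{-\Phi(a)-\varepsilon^{p-1}\Phi(-a)}\,da.
$$
As $\varepsilon\to0$, the last integral tends to $\Gamma(1+m/p)\,|\{h_Q\le1\}|$. This is infinite, because $\{h_Q\le1\}$ is an unbounded convex set with interior. Hence $E=o(T^{1/n})$ and $E/J\to0$. ∎

**Proof of Theorem 2(b).** Take $Q=\operatorname{conv}\{0,e_1,\dots,e_m\}$. Then $xQ$ is the convex hull of $0$ and the columns of $x$. For $K\in\mathcal K$, homogeneity gives
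$$
E(K)=\Big(\frac{|\{F_\sigma\le1\}|}{|\{F_{\nu_K}\le1\}|}\Big)^{p/(nm)}.
$$
The denominator is at least $\omega_n^m$, because $K^m\subset\{F_{\nu_K}\le1\}$.

If $F_\sigma(x)\le1$, then $xQ$ belongs to the family of compact convex sets $M\ni0$ with $\int h_M\,d\sigma\le1$. This family is compact and independent of $m$. Choose an $\varepsilon$-net $M_1,\dots,M_k$ in it. Then $\{F_\sigma\le1\}\subset\bigcup_j(M_j+\varepsilon B)^m$, and Urysohn's inequality gives $|M_j+\varepsilon B|\le(1+\varepsilon)^n\omega_n$.

Thus $E(K)\le k^{p/(nm)}(1+\varepsilon)^p$, and so $E(K)\to1$ as $m\to\infty$. But $J(K)$ does not depend on $m$, and Jensen's inequality gives
$$
J(K)\ge\min_{A\in SL(n)}\Big(\frac{\operatorname{Per}(AK)}{n\omega_n}\Big)^p. \tag{6.1}
$$
This exceeds $1$ for a cube. The function $f=(1-\|\cdot\|_K)_+$ now proves the claim. ∎

The right side of (2.4) is nondecreasing in $I$. This gives at once the following transfer principle.

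**Corollary 10.** *If $0<\lambda\le\|\nabla f^\star\|_p^p$, then*
$$
\frac{\mathcal E_p(Q,f)^p}\lambda-1\ge c\,\min\Big\{\frac{\mathcal J_p(f)^p}\lambda-1,\ 1\Big\}.
$$

**Proof of Corollary 3.** Each statement has a known Euclidean counterpart. It is obtained by replacing $\mathcal E_p(Q,f)$ by $\|\nabla f\|_p$, ellipsoids by balls, and $A$ by the identity. The sources are as follows.

* For (a), inequality (2.5) with $K=B$ and $P_B(t)=\operatorname{Per}\{|f|>t\}$ holds for all $f\in\mathcal W^p$ [BZ, CF]. Insert the quantitative isoperimetric inequality $P_B(t)\ge P(t)\big(1+c\,\alpha_B(\{|f|>t\})^2\big)$ of [FMP2].
* For (b), see [FMP1], and also [FiMP].
* For (c), see [FiZ].
* For (d), see [BDV] when $p=2$ and [FuZ] in general.
* For (e), see [DMM] when $p=2$ and [M] in general. The form for compact sets is in [MS, §2.2].

Apply the Euclidean statement to $f\circ A$, where $A$ attains $\mathcal J_p(f)$, and to $A^{-1}\Omega$ in (d) and (e). In (a) take $\Theta=AB$. In the five cases let $\lambda$ be, respectively,
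$$
\|\nabla f^\star\|_p^p,\qquad n\omega_n^{1/n}\|f\|_{n'},\qquad a_{n,p}^p\|f\|_{p^*}^p,\qquad\Lambda_{p,q}(\Omega^\star),\qquad\operatorname{cap}_p(\Omega^\star).
$$
In each case $\lambda\le\|\nabla f^\star\|_p^p$, and we obtain $\mathcal J_p(f)^p/\lambda-1\ge cR$, where $R$ is the stated remainder relative to $\lambda$. Each $R$ is bounded by a constant; in (c), let $U\to0$ to see this. So the truncation in Corollary 10 is harmless, and (a)–(e) follow.

For optimality, let $K_\varepsilon\in\mathcal K$ have radial function proportional to $1+\varepsilon Y$, where $Y$ is a nonzero spherical harmonic of degree $4$. The identity in (5.5) gives $|\nu_{K_\varepsilon}|=1+O(\varepsilon^2)$. For a nonincreasing profile $g\ge0$, the function $f=g(\|\cdot\|_{K_\varepsilon})$ has $f^\star=g(|\cdot|)$, and
$$
\mathcal E_p(Q,f)^p\le\|\nabla f\|_p^p=|\nu_{K_\varepsilon}|\,\|\nabla f^\star\|_p^p.
$$
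Take any admissible profile in (a), and the profile of the Euclidean extremal in (b), (d) and (e), approximating by test functions in (e). The relative deficit is then $O(\varepsilon^2)$.

An ellipsoid $\Theta$ with $|\Theta\triangle K_\varepsilon|\le\varepsilon$ has radial function $1+\varepsilon Y'+O(\varepsilon^2)$, where $Y'$ is a bounded polynomial of degree at most two. The harmonic $Y$ has positive $L^1(\sigma)$ distance from such polynomials. Hence $|\Theta\triangle K_\varepsilon|\ge c\varepsilon$ for every ellipsoid $\Theta$. So $\alpha(K_\varepsilon)$ and $d(1_{K_\varepsilon})$ are at least $c\varepsilon$, and the exponent $2$ cannot be lowered. ∎

Finally, let $\delta_{BM}(K)$ be the least $t\ge0$ such that $K$ lies between two homothetic ellipsoids with ratio $e^t$.

**Corollary 11.** *Let $n\ge4$. Every $K\in\mathcal K$ satisfies*
$$
E(K)\ge1+c\,\delta_{BM}(K)^{(n+1)/2},
$$
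*and the exponent is optimal.*

**Proof.** Fuglede [F] proved that, for $n\ge4$, a convex body of volume $\omega_n$ with small isoperimetric deficit $\eta$ is within Hausdorff distance $C\eta^{2/(n+1)}$ of a unit ball. Combine this with (6.1), Theorem 4 and John's bound $\delta_{BM}\le\log n$.

For optimality, rescale $B\cap\{|z_n|\le1-\varepsilon\}$ to volume $\omega_n$. The flat faces have area $O(\varepsilon^{(n-1)/2})$ and support number $1-O(\varepsilon)$. Hence $E(K)\le|\nu_K|=1+O(\varepsilon^{(n+1)/2})$. The boundary contains a segment of length at least $\sqrt\varepsilon$. On the other hand, if $K$ lies between homothetic ellipsoids of bounded size and ratio $e^t$, its boundary segments have length $O(\sqrt t)$. So $\delta_{BM}(K)\ge c\varepsilon$. ∎
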